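\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\tL}{\tilde\Lambda}
\DeclareMathOperator{\supp}{supp}

\title[Convex sums of hyperbolic measures]{Convex sums of hyperbolic measures:\\ a short proof without Pesin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a basic set, periodic orbits approximate every invariant measure. Bochi, Bonatti, and Gelfert determined when this remains true for a hyperbolic measure of a $C^1$ diffeomorphism with dominated stable/unstable splitting: the measure is a limit of ergodic ones exactly when almost all its ergodic components share one intersection class.

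We give a short proof of their theorem from textbook facts. It uses no plaque families, no Pesin stable manifolds, and no horseshoes. All the orbits we need come from one contraction, and a convexity argument treats all the ergodic components at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the results}

An invariant measure is an average of ergodic measures, but it need not be a limit of ergodic measures. For that, a single orbit has to travel between its components. Homoclinic relations provide such orbits, and Bochi, Bonatti, and Gelfert~\cite{BBG} proved that under domination nothing else does. The purpose of this paper is to give a simpler proof of their result.

\medskip\noindent\textbf{Standing hypothesis.}
The map $f$ is a $C^1$ diffeomorphism of a Riemannian manifold $M$, and $\Lambda$ is a compact invariant set with a dominated splitting $E\oplus_{_<}F$ into nonzero bundles. This splitting extends to the maximal invariant set $\tL$ of a neighborhood $V$ of $\Lambda$. The closure of $\tL$ is compact (which is automatic when $M$ is).
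\medskip

We write $\cM_f(X)$ for the invariant probability measures carried by $X$, $D$ for a distance inducing the weak$\ast$ topology, and $\mu_p$ for the invariant probability on the orbit of a periodic point $p$. A measure, ergodic or not, is \emph{hyperbolic with $s$-index $\dim E$} if almost every point has $\dim E$ negative and $\dim F$ positive Lyapunov exponents. It is \emph{accumulated} by a set of measures if it lies in the closure of that set.

Fix an open set $U$ containing the closure of $\tL$. Two hyperbolic periodic orbits in $U$ (and their points) are \emph{homoclinically related} if the unstable manifold of each one meets the stable manifold of the other transversely along an orbit contained in $U$. The equivalence classes are the \emph{intersection classes}. Taking $U=M$ gives the usual relation. If $\tL$ is locally maximal, taking for $U$ an isolating neighborhood gives the relation inside $\tL$. The proof is the same for every $U$.

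To have room for closing orbits, fix also a compact neighborhood of the closure of $\tL$, contained in $U$ and so small that the splitting extends to its maximal invariant set $K$. Thus $\Lambda\subset\tL\subset K\subset U$.

\begin{theorem}\label{t.class}
Let $\mu\in\cM_f(\Lambda)$ be hyperbolic with $s$-index $\dim E$. There is $\varkappa>0$ such that the periodic points $p\in K$ with $D(\mu_p,\mu)<\varkappa$ are hyperbolic with $s$-index $\dim E$ and pairwise homoclinically related.

If $\mu$ is accumulated by ergodic measures in $\cM_f(\tL)$, in particular if $\mu$ is ergodic, then $\mu$ is a limit of measures $\mu_p$ with $p\in K$.
\end{theorem}

In the latter case these periodic points determine one class $H(\mu)$, the \emph{intersection class of $\mu$}. It contains every periodic orbit of $\tL$ whose measure is close enough to $\mu$, which is how it is defined in~\cite{BBG}. We can now state the main result.

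\begin{theorem}[Bochi--Bonatti--Gelfert]\label{t.main}
Let $\mu\in\cM_f(\Lambda)$ be hyperbolic with $s$-index $\dim E$ and with ergodic decomposition $\mu=\int\nu\,d\blambda(\nu)$. Then $\blambda$-almost every $\nu$ is hyperbolic with $s$-index $\dim E$, and the following holds.
\begin{itemize}
\item[(a)] If $\mu$ is accumulated by ergodic measures in $\cM_f(\tL)$, then $H(\nu)=H(\mu)$ for $\blambda$-almost every $\nu$.
\item[(b)] If $\blambda$-almost all $\nu$ have the same intersection class $H$, then $\mu$ is a limit of measures $\mu_p$ with $p\in H$. In particular, if $H\subset\tL$, then $\mu$ is accumulated by ergodic measures in $\cM_f(\tL)$ and $H=H(\mu)$.
\end{itemize}
\end{theorem}

In~\cite{BBG} the inclusion $H\subset\tL$ is part of the definition of an intersection class relative to $\tL$, so (a) and (b) give the equivalence stated in \cite[Theorem~2]{BBG}. The inclusion holds for every class when $U$ isolates $\tL$. Section~\ref{s.example} shows that it cannot be omitted in general.

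Here is the idea of the proof of (a). Suppose that the components whose class is not $H(\mu)$ have total weight $t>0$, and let $\mu'$ be their average. Then $\mu$ is approximated by one periodic orbit in $H(\mu)$, and $\mu'$ by finitely many periodic orbits outside $H(\mu)$. Both approximations put most of their mass in the same Pesin block. Since $\mu\ge t\mu'$, they must come close to each other inside that block. This is impossible, because nearby periodic points of a block are homoclinically related.

\subsection{Historical setting and comparison}

The density of periodic measures on basic sets goes back to Sigmund~\cite{Sig}. The only earlier proof of Theorem~\ref{t.main} that we know is the one in~\cite{BBG}. Among related later works, Gorodetski and Pesin~\cite{GP} approximate nonergodic measures inside a homoclinic class by means of horseshoes, and \cite{BCS,MPP} use Pesin blocks to bound the number of classes carrying measures of large entropy. Four parts of the proof in~\cite{BBG} are absent here.

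The first is the $C^1$ stable manifold theory of~\cite{ABC,AB}, together with the plaque family theorem on which it rests. We never estimate the size of an invariant manifold. Heteroclinic orbits come from the same lemma that closes orbits, and domination makes them transverse.

The second is the strengthened closing lemma \cite[Corollary~3.6]{BBG}, derived there from \cite{Cro,Gan}, which controls the invariant manifolds of the closed orbits uniformly over a neighborhood of an ergodic measure. We need no information on a closed orbit other than its location and its measure.

The third is the analysis of generic points for the measures near a typical ergodic component \cite[Section~5]{BBG}, along with a separate compactness argument for Theorem~\ref{t.class}. Both are replaced by Proposition~\ref{p.key}, whose proof is one chain of inequalities. (The argument written in \cite[Section~4]{BBG} for Theorem~\ref{t.class} invokes the ergodicity of $\mu$ at one point. Ours does not.)

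The fourth is the use, for (b), of basic sets and of Sigmund's theorem. Our shadowing lemma does this job too.

The tools that remain are not new, although we prove them. The blocks and the use of the maximal ergodic theorem come from Avila and Bochi~\cite{AB}, and Lemma~\ref{l.block} is the first half of \cite[Proposition~3.4]{BBG} with a shorter computation. Lemma~\ref{l.shadow} is the usual fixed point proof of shadowing, with norms rescaled as in Gan's version~\cite{Gan} of Liao's lemma (see also~\cite{Dai}); an explicit formula takes the place of Gan's well-adapted sequences. Proposition~\ref{p.close} is a weak form of \cite[Proposition~1.4]{Cro}. Obtaining connections by shadowing is a familiar device, see for instance~\cite{CKP}, and Lemma~\ref{l.convex} follows Sigmund's idea. Our contribution is Proposition~\ref{p.key}, the convexity argument of Section~\ref{s.proof}, and the observation that with them these weak tools are enough.

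\section{Preliminaries}

We collect the standard facts that will be used.

\subsection{Measures}\label{ss.measures}

Let $A^\varkappa$ be the open $\varkappa$-neighborhood of a set $A$. The statements do not depend on the choice of $D$, and we take the L\'evy--Prokhorov distance~\cite[Section~6]{Bil}. Thus for every Borel set $A$,
\begin{equation}\label{e.LP}
D(\xi,\xi')<\varkappa\quad\Longrightarrow\quad \xi(A^\varkappa)\ge\xi'(A)-\varkappa .
\end{equation}
By the Hahn--Banach theorem, a closed convex set $\cC$ of probability measures contains its averages: if $\blambda(\cC)>0$, then $\blambda(\cC)^{-1}\int_\cC\nu\,d\blambda(\nu)\in\cC$.

\subsection{Domination and hyperbolic sets}\label{ss.dom}

Domination means that the product $\lVert df^N_{/E_x}\rVert\,\lVert(df^N_{/F_x})^{-1}\rVert$ tends to $0$ uniformly as $N\to\infty$. A dominated splitting is continuous. It extends to the closure of its domain, and then to the maximal invariant set of a small neighborhood \cite[Appendix~B]{BDV}. Likewise, the maximal invariant set of a small neighborhood of a compact hyperbolic set is hyperbolic.

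We use invariant manifolds only for hyperbolic periodic orbits, together with two classical consequences of the inclination lemma (see \cite[Chapter~6]{KH}). First, the homoclinic relation is transitive. The new connecting orbit can be taken as close as we wish to the two given ones, so it stays in $U$. Second, two related orbits together with one transverse connecting orbit in each direction form a compact hyperbolic set. Indeed, on this set the bundles $TW^s$ and $TW^u$ are continuous, and their vectors tend to $0$ in the future and in the past, respectively; compactness makes the contraction uniform.

\subsection{Ergodic theorems}\label{ss.erg}

Let $\mu\in\cM_f(K)$ be hyperbolic with $s$-index $\dim E$. This is a property of almost every point, so it passes to almost every ergodic component of $\mu$ and to every invariant probability $\mu'\ll\mu$. By domination, the negative exponents are those of $E$ and the positive ones are those of $F$. So by Oseledets' theorem the limits
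\[
\lambda_E(x)\eqdef\lim_{N\to\infty}\frac1N\log\lVert df^N_{/E_x}\rVert
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac1N\log\lVert df^{-N}_{/F_x}\rVert
\]
exist and are negative $\mu$-almost everywhere.

Besides the theorems of Birkhoff and Poincar\'e, we need the maximal ergodic theorem \cite[Chapter~1]{Wal}. If $g$ preserves a probability $\xi$ and $\varphi\in L^1(\xi)$, then
\begin{equation}\label{e.max}
\int_Y\varphi\,d\xi\ge0,\quad\text{where }
Y=\Big\{x\colon\sum_{i=0}^{k-1}\varphi(g^ix)>0\text{ for some }k\ge1\Big\}.
\end{equation}

\section{Pesin blocks and shadowing}\label{s.blocks}

In this section $K$ may be any compact invariant subset of $U$ with a dominated splitting $E\oplus_{_<}F$. Given $N\ge1$, put
\[
g\eqdef f^N,\qquad a(x)\eqdef\lVert dg_{/E_x}\rVert,\qquad b(x)\eqdef\lVert(dg_{/F_x})^{-1}\rVert .
\]
By domination we can, and always will, take $N$ so large that
\begin{equation}\label{e.dom}
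4a(x)\le\frac1{4b(x)}\quad\text{for all }x\in K .
\end{equation}
Define the products
\[
s_k(x)\eqdef\prod_{i=0}^{k-1}4a(g^ix),\qquad u_k(x)\eqdef\prod_{i=1}^{k}4b(g^{-i}x),\qquad s_0=u_0=1,
\]
and the \emph{Pesin block}
\[
B=B_N\eqdef\big\{x\in K\colon s_k(x)\le2^{-k}\text{ and }u_k(x)\le2^{-k}\text{ for all }k\ge0\big\}.
\]
A periodic point in $B$ is hyperbolic, with stable space $E$ and unstable space $F$.

\subsection{Measure of the blocks}

\begin{lemma}\label{l.block}
Let $\mu\in\cM_f(K)$ be hyperbolic with $s$-index $\dim E$, and let $\varepsilon>0$. For every sufficiently large $N$, the inequality $\xi(B_N)>1-\varepsilon$ holds for all $\xi$ in a neighborhood of $\mu$ in $\cM_f(K)$.
\end{lemma}

\begin{proof}
As $\lambda_E<0$ almost everywhere, there is $L>0$ with $\int(1+L\lambda_E)^+d\mu<\varepsilon/2$. The continuous functions $\varphi_N=\frac1N\log(8\lVert df^N_{/E}\rVert)$ are uniformly bounded and converge to $\lambda_E$ almost everywhere. So for every large $N$ the inequality $\int(1+L\varphi_N)^+d\xi<\varepsilon/2$ holds for $\xi=\mu$, and hence for all $\xi$ near $\mu$. The points where $s_k>2^{-k}$ for some $k$ form the set $Y$ of~\eqref{e.max} for $\varphi=\varphi_N$. Therefore
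\[
\xi(Y)\le\int_Y(1+L\varphi_N)\,d\xi\le\int(1+L\varphi_N)^+d\xi<\varepsilon/2 .
\]
Replacing $(f,E)$ by $(f^{-1},F)$ turns $s_k$ into $u_k$ and gives the other half.
\end{proof}

\subsection{Shadowing with variable radii}

For the rest of this section $N$ is fixed.

\begin{lemma}\label{l.shadow}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $x_n\in K$ and $r_n\in(0,1]$ satisfy, for all $n\in\mathbb Z$,
\begin{equation}\label{e.radii}
4a(x_n)\le\frac{r_{n+1}}{r_n}\le\frac1{4b(x_n)}
\qquad\text{and}\qquad d(gx_n,x_{n+1})\le\delta r_{n+1}.
\end{equation}
Then some $z\in M$ satisfies $d(g^nz,x_n)\le\varepsilon r_n$ for all $n$. If both sequences have period $m$, we can take $z$ with $g^mz=z$.
\end{lemma}

\begin{proof}
Decompose vectors over $K$ as $v=v^E+v^F$ and use the norm $\lvert v\rvert=\max\{\lVert v^E\rVert,\lVert v^F\rVert\}$. There is $C\ge1$ with $\frac12\lVert v\rVert\le\lvert v\rvert\le C\lVert v\rVert$. For $x,y\in K$ with $y$ near $gx$, write
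\[
\exp_y^{-1}\circ\, g\circ\exp_x(v)=Pv^E+Qv^F+R(v),
\]
where $P\colon E_x\to E_y$ and $Q\colon F_x\to F_y$ are the diagonal blocks of the derivative at $0$. When $y=gx$ we have $\lVert P\rVert=a(x)$, $\lVert Q^{-1}\rVert=b(x)$, and $dR_0=0$. By continuity and compactness there is $\rho\in(0,\varepsilon/2)$ such that $d(gx,y)\le\rho$ implies
\[
\lVert P\rVert\le2a(x),\qquad\lVert Q^{-1}\rVert\le2b(x),\qquad R\text{ is $a(x)$-Lipschitz on }\{\lvert v\rvert\le\rho\}.
\]
Take $\delta=\rho/(4C)$, and let $P_n,Q_n,R_n$ correspond to the pair $(x_n,x_{n+1})$.

Consider the Banach space of sequences $v_n\in T_{x_n}M$ with finite norm $\sup_n\lvert v_n\rvert/r_n$. On its closed ball of radius $\rho$ define a map $\Phi$ by
\[
(\Phi v)^E_{n+1}=P_nv_n^E+R_n(v_n)^E,\qquad
(\Phi v)^F_n=Q_n^{-1}\big(v^F_{n+1}-R_n(v_n)^F\big).
\]
If $v$ and $w$ are at distance $\sigma$, then \eqref{e.radii} gives
\begin{align*}
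\lvert(\Phi v-\Phi w)^E_{n+1}\rvert&\le3a(x_n)r_n\sigma\le\tfrac34r_{n+1}\sigma,\\
\lvert(\Phi v-\Phi w)^F_n\rvert&\le2b(x_n)\big(r_{n+1}+a(x_n)r_n\big)\sigma\le\tfrac58r_n\sigma .
\end{align*}
Moreover $\lvert R_n(0)\rvert\le\rho r_{n+1}/4$ and $2b(x_n)r_{n+1}\le r_n$, so $\Phi(0)$ has norm at most $\rho/4$. Thus $\Phi$ is a $\frac34$-contraction of the ball into itself. Its fixed point satisfies $g(\exp_{x_n}v_n)=\exp_{x_{n+1}}v_{n+1}$ and $\lVert v_n\rVert\le2\rho r_n$, so $z=\exp_{x_0}v_0$ works. For periodic data the fixed point is periodic, by uniqueness.
\end{proof}

\subsection{Connecting and closing}

\begin{proposition}\label{p.connect}
There is $\delta>0$ such that any two periodic points $p,q\in B$ with $d(p,q)\le\delta$ are homoclinically related.
\end{proposition}

\begin{proof}
Extend the splitting to the maximal invariant set $K'$ of a compact neighborhood of $K$ in $U$. Choose $\varepsilon$ so small that every $g$-orbit staying $\varepsilon$-close to $K$ lies in $K'$, and let $\delta$ be given by Lemma~\ref{l.shadow}. Put
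\[
(x_n,r_n)=\big(g^np,\,u_{-n}(p)\big)\ \text{ for }n<0,\qquad
(x_n,r_n)=\big(g^nq,\,s_n(q)\big)\ \text{ for }n\ge0 .
\]
Each ratio $r_{n+1}/r_n$ equals one of the two sides of~\eqref{e.dom} at $x_n$, and the only jump arrives at $x_0$, where $r_0=1$. So \eqref{e.radii} holds, and we get $z\in K'$ with $d(g^nz,x_n)\le\varepsilon2^{-\lvert n\rvert}$. In particular $z\in W^u(p)\cap W^s(q)$.

The bundle $F$ is continuous on $K'$ and is expanded at the period of $q$. Hence every vector at $z$ with nonzero $F$-component has unbounded forward iterates. The iterates of a vector tangent to $W^s(q)$ tend to $0$. It follows that $T_zW^s(q)\subset E_z$, with equality because the dimensions agree. In the same way $T_zW^u(p)=F_z$, so the intersection is transverse. Now exchange $p$ and $q$.
\end{proof}

\begin{proposition}\label{p.close}
Every ergodic $\nu\in\cM_f(K)$ with $\nu(B)>0$ is a limit of periodic measures, whose orbits can be taken in any given neighborhood of $\supp\nu$.
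\end{proposition}

\begin{proof}
By the theorems of Birkhoff and Poincar\'e there is $x\in B\cap\supp\nu$ whose forward $f$-orbit equidistributes to $\nu$, and whose $g$-orbit returns to $B$ arbitrarily close to $x$ at arbitrarily large times. Given $\varepsilon$, take $\delta$ from Lemma~\ref{l.shadow} and a large $m$ with $g^mx\in B$ and $d(g^mx,x)\le\delta$. Put
\[
x_n=g^nx\quad(0\le n<m),\qquad r_n=\max\{s_n(x),\,u_{m-n}(g^mx)\}\quad(0\le n\le m).
\]
Then $r_n\le1=r_0=r_m$, and we extend both sequences with period $m$. From $n$ to $n+1$, the two terms of the maximum are multiplied by $4a(x_n)$ and by $1/(4b(x_n))$, respectively. So $r_{n+1}/r_n$ lies between these two numbers. In view of~\eqref{e.dom}, this proves~\eqref{e.radii}.

We get $z=f^{Nm}z$ with $d(g^nz,g^nx)\le\varepsilon$ for $0\le n<m$. Let $\varepsilon\to0$ and $m\to\infty$. Since $N$ is fixed, $\max_{0\le i<Nm}d(f^iz,f^ix)\to0$. Hence the orbit of $z$ approaches $\supp\nu$ and $\mu_z\to\nu$.
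\end{proof}

\section{Intersection classes}

We return to the set $K$ of the introduction. The next proposition is the key to both theorems.

\begin{proposition}\label{p.key}
Let $\mu\in\cM_f(K)$ be hyperbolic with $s$-index $\dim E$, and let $\mu'\in\cM_f(K)$ satisfy $\mu\ge t\mu'$ for some $t\in(0,1]$. There is $\varkappa>0$ with the following property. If $\xi,\xi'\in\cM_f(K)$ have finite supports, $D(\xi,\mu)<\varkappa$, and $D(\xi',\mu')<\varkappa$, then some $p\in\supp\xi$ and $q\in\supp\xi'$ are hyperbolic with $s$-index $\dim E$ and homoclinically related.
\end{proposition}

\begin{proof}
Lemma~\ref{l.block} applies to both $\mu$ and $\mu'$. It gives one block $B$ and $\varkappa>0$ such that $\xi(B)$ and $\xi'(B)$ exceed $1-t/4$. Take $\delta$ from Proposition~\ref{p.connect}, and decrease $\varkappa$ so that $\varkappa\le\min\{\delta/2,t/4\}$. For $A=B\cap\supp\xi'$ we have $\xi'(A)>3/4$, and \eqref{e.LP} gives
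\[
\xi(A^{2\varkappa})\ \ge\ \mu(A^\varkappa)-\varkappa\ \ge\ t\mu'(A^\varkappa)-\varkappa\ \ge\ t\big(\xi'(A)-\varkappa\big)-\varkappa\ >\ \frac t4 .
\]
So $A^{2\varkappa}$ contains a point $p$ of $B\cap\supp\xi$. This point is $\delta$-close to some $q\in A$, and Proposition~\ref{p.connect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.class}]
The first assertion is Proposition~\ref{p.key} with $\mu'=\mu$. For the second, let $\nu_n\in\cM_f(\tL)$ be ergodic measures converging to $\mu$. By Lemma~\ref{l.block}, some block has positive $\nu_n$-measure for all large $n$. By Proposition~\ref{p.close}, these $\nu_n$ are limits of periodic measures whose orbits stay near the closure of $\tL$, hence lie in $K$. The same is then true of $\mu$.
\end{proof}

The following lemma is needed only for part (b) of Theorem~\ref{t.main}.

\begin{lemma}\label{l.convex}
For every intersection class $H$ of saddles, the closure of $\{\mu_p\colon p\in H\}$ is convex.
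\end{lemma}

\begin{proof}
It suffices to approximate $\frac12(\mu_p+\mu_q)$ for $p,q\in H$ on different orbits. After replacing $q$ by an iterate, we have transverse intersection points $z\in W^u(p)\cap W^s(q)$ and $w\in W^u(q)\cap W^s(f^{-j}p)$, for some $j\ge0$, with orbits in $U$. The orbits of $p,q,z,w$ form a hyperbolic set (Section~\ref{ss.dom}). Let $\Gamma\subset U$ be the maximal invariant set of a small compact neighborhood of this set. As $\Gamma$ is hyperbolic, Section~\ref{s.blocks} applies with $\Gamma$ in place of $K$, and we can fix $N$ so that $a,b\le1/8$ on $\Gamma$. Then $B=\Gamma$.

For $k$ a multiple of the periods of $p$ and $q$, let $(y_i)_{i\in\mathbb Z}$ repeat periodically the string
\[
y_0=f^{-k}z,\ \dots,\ f^{k-1}z,\quad f^{-k}w,\ \dots,\ f^{k+j-1}w .
\]
As $k\to\infty$, the jumps $d(fy_i,y_{i+1})$ tend to $0$ uniformly, $y_0\to p$, and the string equidistributes to $\frac12(\mu_p+\mu_q)$. Lemma~\ref{l.shadow}, with $x_n=y_{Nn}$ and $r_n=1$, gives periodic points $p_k$ with $\sup_id(f^ip_k,y_i)\to0$. Hence $\mu_{p_k}\to\frac12(\mu_p+\mu_q)$. For large $k$ the point $p_k$ lies in $\Gamma=B$ and is close to $p$, so $p_k\in H$ by Proposition~\ref{p.connect}.
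\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

By Section~\ref{ss.erg}, $\blambda$-almost every $\nu$ is an ergodic measure on $\Lambda$ which is hyperbolic with $s$-index $\dim E$. By Theorem~\ref{t.class}, for every such $\nu$,
\begin{equation}\label{e.approx}
\nu\text{ is a limit of measures }\mu_q\text{ with }q\in K\cap H(\nu).
\end{equation}

\subsubsection*{Assuming that $\mu$ is accumulated by ergodic measures}

Let $\cC\subset\cM_f(K)$ be the closed convex hull of the (possibly empty) set
\[
\{\mu_q\colon q\in K\text{ periodic},\ q\notin H(\mu)\}.
\]
By~\eqref{e.approx}, $H(\nu)\ne H(\mu)$ implies $\nu\in\cC$. So it suffices to prove that $t=\blambda(\cC)$ vanishes.

Suppose that $t>0$. The average $\mu'=t^{-1}\int_\cC\nu\,d\blambda(\nu)$ satisfies $\mu\ge t\mu'$ and belongs to $\cC$ (Section~\ref{ss.measures}). Hence $\mu'$ is a limit of invariant measures $\xi'$ with finite support in $K\setminus H(\mu)$. By Theorem~\ref{t.class}, $\mu$ is a limit of measures $\xi=\mu_p$ with $p\in K\cap H(\mu)$. Proposition~\ref{p.key} now relates a point of $H(\mu)$ to a point outside $H(\mu)$. This contradiction proves~(a).

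\subsubsection*{Assuming a common intersection class}

By~\eqref{e.approx}, $\blambda$-almost every $\nu$ lies in the closure of $\{\mu_p\colon p\in H\}$. This closed set is convex by Lemma~\ref{l.convex}, so it contains the average $\mu$. If $H\subset\tL$, these $\mu_p$ are ergodic measures in $\cM_f(\tL)$, and (a) gives $H=H(\mu)$. This proves~(b). \qed

\section{An example}\label{s.example}

We explain the role of the inclusion $H\subset\tL$. Let $\Lambda=\{p,q\}$ consist of two fixed points of a horseshoe, and let $V$ be open and so small that $\tL=\Lambda$. The measure $\frac12(\delta_p+\delta_q)$ is not accumulated by ergodic measures in $\cM_f(\tL)$. For $U=V$ its two components have the distinct classes $\{p\}$ and $\{q\}$, as the equivalence predicts. For $U=M$ they have the same class, but this class is not contained in $\tL$, and the periodic orbits given by~(b) leave $V$.

In general, when $V$ is open, connections inside $V$ are always enough to obtain approximating orbits in $\tL$. To see this, apply~(b) with $U=V$ and with a smaller neighborhood of $\Lambda$ in the Standing hypothesis.

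\end{document}
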